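\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title[Long-time behaviour for class-I kernels of homogeneity one]{Long-time behaviour of coagulation equations with homogeneity one: the case of class-I kernels}
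\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Smoluchowski's coagulation equation for kernels of homogeneity one with $K(1,1)>0$ and $K(\xi,1)=O(\xi^\alpha)$ as $\xi\to0$, where $\alpha>0$. For every such kernel and all initial data of finite mass, we prove that the cumulative mass, as a function of $\ln\xi$, is asymptotically trapped between those of two N-waves of the Burgers equation. The logarithm of the mean cluster size, if finite, is of exact order $\sqrt t$, as predicted by van Dongen and Ernst. For $K=\sqrt{\xi\eta}$, and for an open set of kernels around it, we show that every solution of finite mass converges to one explicit N-wave. This proves for these kernels a conjecture of Herrmann, Niethammer and Vel\'azquez.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In Smoluchowski's model of coagulation, two clusters of sizes $\xi$ and $\eta$ merge at a rate $K(\xi,\eta)$, and the density $f(\xi,t)$ of clusters of size $\xi$ solves
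\begin{equation}\label{smol}
\partial_t f(\xi,t)=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\de\eta-f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\de\eta\,.
\end{equation}
The basic qualitative problem, for homogeneous $K$, is whether solutions forget their initial data and approach a universal shape. According to the \emph{scaling hypothesis}, this shape is a self-similar solution. A complete answer is known for the solvable kernels \cite{MP}. For other kernels of homogeneity less than one there is an extensive existence theory for self-similar profiles \cite{EMR,FL05,NV}, and the long-time behaviour has been determined in special situations, such as perturbations of the constant kernel \cite{CT} and the diagonal kernel \cite{LNV}.

Homogeneity one is the threshold beyond which gelation occurs, and here the kernels fall into two classes \cite{vDE}. For those of class II, $K(\xi,1)$ has a positive limit as $\xi\to0$. The additive kernel is the solvable example \cite{Ber,MP}, and Bonacini, Niethammer and Vel\'azquez \cite{BNV} constructed, for general kernels of this class, self-similar solutions of finite mass whose typical size grows exponentially. For kernels of class I, such as $\sqrt{\xi\eta}$ or $\xi^\mu\eta^{1-\mu}+\xi^{1-\mu}\eta^\mu$ with $0<\mu<1$, one has $K(\xi,1)\to0$. In this case the self-similar ansatz is incompatible with finite mass, and the question is what replaces it.

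Van Dongen and Ernst \cite{vDE} predicted that the logarithm of the typical size then grows like $\sqrt t$; see also \cite{Ley}. Herrmann, Niethammer and Vel\'azquez \cite{HNV} proposed a more precise picture, based on formal asymptotics and simulations: in the variable $\ln\xi$ the mass should approach an N-wave of the inviscid Burgers equation, except for kernels concentrated near the diagonal, where they found instabilities. They proved convergence to an N-wave for the lattice equation $\dot u_n=u_{n-1}^2-u_n^2$, which arises when only equal clusters merge (see also \cite{BK,IPZ}). That proof uses the maximum principle and $L^1$-contraction, which are not available once different sizes interact. To our knowledge, neither the N-wave nor the order $\sqrt t$ has been established in any other case.

In this paper we prove the $\sqrt t$ law for all class-I kernels which are positive on the diagonal (Theorem~\ref{thm:general}), and convergence to the N-wave for an open set of kernels containing $\sqrt{\xi\eta}$ (Theorem~\ref{thm:nwave}). Both results hold for arbitrary measures of finite mass as initial data, and therefore also cover the discrete coagulation equation.

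\subsection*{Logarithmic variables}
We always assume that
\begin{equation}\label{kernel1}
K\in C((0,\infty)^2),\qquad K(\xi,\eta)=K(\eta,\xi)\geq0,\qquad K(\lambda\xi,\lambda\eta)=\lambda K(\xi,\eta)\quad(\lambda>0),
\end{equation}
and that, for some $K_0>0$ and $\alpha>0$,
\begin{equation}\label{kernel2}
K(1,1)>0,\qquad K(\xi,1)\leq K_0\xi^\alpha\quad\text{for }\xi\in(0,1].
\end{equation}
Decreasing $\alpha$, we may suppose that $\alpha\leq\frac12$. Let $u_t$ be the image of the measure $\xi f(\xi,t)\de\xi$ under $x=\ln\xi$; its density, if there is one, is $\xi^2f$. We write
\[
a(s):=K(e^s,1),\qquad h(s):=\ln(1+e^{-s}),\qquad y\oplus z:=\ln(e^y+e^z)=y+h(y-z).
\]
Since $a(s)=e^sa(-s)$, we have
\begin{equation}\label{abar}
a\leq K_0\bar a,\quad\text{where }\bar a(s):=e^{s_+-\alpha|s|},\qquad\text{and}\qquad \bar a(s)h(s)\leq(1+s_-)e^{-\alpha|s|}.
\end{equation}
Testing \eqref{smol} with $\xi\varphi(\ln\xi)$ leads to the following notion of solution.

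\begin{definition}
A \emph{weak solution} is a narrowly continuous family $(u_t)_{t\geq0}$ of finite nonnegative measures on $\R$ such that, for all bounded Lipschitz functions $\varphi$,
\begin{equation}\label{weak}
\ddt\int\varphi\de u_t=\iint a(y-z)\bigl[\varphi(y\oplus z)-\varphi(y)\bigr]\de u_t(y)\de u_t(z)\,.
\end{equation}
\end{definition}

By \eqref{abar} the integrand is continuous and bounded by $C\|\varphi'\|_\infty$. Hence, for families of bounded mass, it is equivalent to use only smooth test functions with compact support. Solutions are obtained by the usual truncation and compactness argument (compare \cite{EM}); we shall not need their uniqueness. The mass $M=u_t(\R)$ is constant, and the right-hand side of \eqref{weak} equals $\int\varphi'J\de x$, with the flux
\begin{equation}\label{flux}
J(t,x):=\iint_{\{y<x\leq y\oplus z\}}a(y-z)\de u_t(y)\de u_t(z)\,.
\end{equation}
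The mass in clusters of size at least $e^x$, and the mean cluster size, are
\[
F(t,x):=u_t([x,\infty)),\qquad \bar\xi(t):=\frac1M\int e^x\de u_t(x)=\frac1M\int_0^\infty\xi^2f(\xi,t)\de\xi\,.
\]
If $u$ is the Lebesgue measure, then $J$ equals the constant
\begin{equation}\label{A}
A:=\int_\R a(s)h(s)\de s=\int_0^\infty K(\xi,1)\ln\Bigl(1+\frac1\xi\Bigr)\frac{\de\xi}{\xi}\,.
\end{equation}
The N-wave of mass $M$ for the equation $\partial_tu+A\partial_x(u^2)=0$ is
\begin{equation}\label{nwave}
N(t,x):=\frac{x}{2At}\,\mathbf 1_{[0,\,2\sqrt{AMt}]}(x)\,.
\end{equation}
Its mass to the right of $\lambda\sqrt t$, for $\lambda>0$, is $(M-\frac{\lambda^2}{4A})_+$.

\subsection*{Main results}
The first theorem needs no assumption on the kernel beyond those above.

\begin{theorem}\label{thm:general}
Let $K$ satisfy \eqref{kernel1} and \eqref{kernel2}. There are constants $0<A_-\leq A_+<\infty$, depending only on $K$, such that for every weak solution of mass $M>0$ and every $\lambda>0$
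\begin{equation}\label{sandwich}
\Bigl(M-\frac{\lambda^2}{4A_-}\Bigr)_+\leq\liminf_{t\to\infty}F(t,\lambda\sqrt t)\leq\limsup_{t\to\infty}F(t,\lambda\sqrt t)\leq\Bigl(M-\frac{\lambda^2}{4A_+}\Bigr)_+.
\end{equation}
If moreover $\bar\xi(0)<\infty$, then
\begin{equation}\label{growth}
2\sqrt{A_-M}\leq\liminf_{t\to\infty}\frac{\ln\bar\xi(t)}{\sqrt t}\leq\limsup_{t\to\infty}\frac{\ln\bar\xi(t)}{\sqrt t}\leq2\sqrt{A_+M}\,.
\end{equation}
\end{theorem}

In particular the mass spreads over a range of order $\sqrt t$ in $\ln\xi$, and no time-dependent choice of the unit of size makes its distribution tight. The scaling hypothesis in its usual form thus fails for every nonzero solution of finite mass.

The proof occupies Sections~\ref{sect:oleinik} and~\ref{sect:barrier}. Its main ingredient is Proposition~\ref{prop:oleinik}, which plays the role of Oleinik's one-sided inequality: up to a constant factor and an error $1/t$, the mass just to the right of any point is bounded by the mass just to its left. This allows us to compare solutions with barriers in the absence of a comparison principle.

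The second theorem identifies the limit.

\begin{theorem}\label{thm:nwave}
For every $\alpha\in(0,\frac12]$ there is $\e\in(0,1)$ with the following property. Let $K$ be of class $C^2$ and satisfy \eqref{kernel1} and
\begin{equation}\label{kernel3}
\bigl|(\xi\partial_\xi)^i\bigl(K(\xi,1)-\sqrt\xi\bigr)\bigr|\leq\e\,\xi^\alpha\qquad\text{for }\xi\in(0,1],\ i=0,1,2.
\end{equation}
Then every weak solution of mass $M>0$ satisfies, for every $\ell>0$,
\begin{equation}\label{convergence}
\lim_{t\to\infty}\int_\R\Bigl|\frac1\ell\,u_t\bigl([x,x+\ell)\bigr)-N(t,x)\Bigr|\de x=0\,,
\end{equation}
with $N$ given by \eqref{A}--\eqref{nwave}. If $\bar\xi(0)<\infty$, then $\ln\bar\xi(t)\sim2\sqrt{AMt}$ as $t\to\infty$.
\end{theorem}

For $K=\sqrt{\xi\eta}$ one has $A=2\pi$. The theorem then says that, in the sense of \eqref{convergence},
\[
f(\xi,t)\approx\frac{\ln\xi}{4\pi t\,\xi^2}\qquad\text{for }1<\xi<e^{\sqrt{8\pi Mt}}\,,
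\]
and that the remaining sizes carry a vanishing part of the mass. Some averaging is needed in \eqref{convergence}, since $u_t$ may be atomic, but the length $\ell$ is arbitrary and does not grow with time. Condition \eqref{kernel3} does not fix the order of vanishing of $K(\xi,1)$. With $\alpha=\frac14$, for instance, it holds for the two standard families
\[
\tfrac12\bigl(\xi^\mu\eta^{1-\mu}+\xi^{1-\mu}\eta^\mu\bigr)\qquad\text{and}\qquad(\xi\eta)^\mu(\xi+\eta)^{1-2\mu}
\]
when $\mu$ lies in an interval around $\frac12$. The second family is the one studied in \cite{HNV}.

Theorem~\ref{thm:nwave} is proved in Section~\ref{sect:nwave}. The Laplace transform used in \cite{MP} does not solve the equation for $K=\sqrt{\xi\eta}$, but we show that it produces an entropy, namely the integral of the cube of a suitably smoothed density. For nearby kernels we add a term which controls the small scales. It involves the primitive of the size distribution, as in \cite{FL06}, and is estimated by a monotonicity argument related to the $L^p$ bounds of \cite{LM}. That a single entropy suffices to select solutions of the Burgers equation is due to Panov \cite{Pan} and to De Lellis, Otto and Westdickenberg \cite{DOW}. We do not invoke their theorem, but our last step is inspired by it and by interaction estimates such as those in \cite{GP}.

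\begin{remark}
Theorem~\ref{thm:nwave} cannot hold for all the kernels of Theorem~\ref{thm:general}. If $K(1,1)=1$ and $K(\xi,1)=0$ for $\xi\leq\frac12$, then a measure with masses $u_n$ at the points $n\ln2$ solves \eqref{weak} as soon as $\dot u_n=u_{n-1}^2-u_n^2$. One and the same solution thus serves for all these kernels, whereas $A$ varies among them. For the same reason one cannot always take $A_-=A_+=A$ in \eqref{sandwich}.
\end{remark}

\begin{remark}
Our value of $\e$ is not explicit, and we do not determine the full set of kernels for which \eqref{convergence} holds. Nor do we resolve the front of the N-wave, where the simulations in \cite{HNV} show an oscillating travelling wave.
\end{remark}

\section{Heuristics of the long-time behaviour}\label{sect:heur}

This section is formal and is not used in the proofs. If $u$ has a slowly varying density, then $J\approx Au^2$, that is, $\partial_tF\approx A(\partial_xF)^2$. This is how the Burgers equation arises in \cite{HNV}.

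Without slow variation one still has $J\gtrsim u^2$, because clusters of similar size merge. This gives the lower bound in \eqref{sandwich}. In the other direction one only knows that
\[
J\lesssim u_{\rm left}\,(u_{\rm left}+u_{\rm right})\,,
\]
where $u_{\rm left}$ and $u_{\rm right}$ are local averages on the two sides of $x$. At a point where a barrier touches $F$ from above, $u_{\rm left}$ is bounded by the slope of the barrier, but $u_{\rm right}$ is not. The scenario to be excluded is a group of large clusters which absorbs everything it leaves behind and travels as a pulse. This is exactly what the solutions of \cite{BNV} do in class II. We shall see that in class I a very steep rear edge can only come from a still steeper one at an earlier time, and this yields $u_{\rm right}\lesssim u_{\rm left}+1/t$.

To see how one entropy determines the limit, let $A=M=1$ and suppose that $\partial_tu+\partial_xu^2=0$ and $\partial_tu^3+\frac32\partial_xu^4\leq0$. Let $m=\int_{-\infty}^xu$ be the mass coordinate. For a weight $W(t,m)\geq0$ we find
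\[
\ddt\int Wu^3\de x\leq\int_0^1\Bigl(\partial_tW\,u^2+\frac12\partial_mW\,u^4\Bigr)\de m\,.
\]
If $W=\mathbf 1_{\{m<bt\}}$, the right-hand side is at most $b^2/2$. Hence $t\int_0^{m_0}u^2\de m\leq m_0^2/2$ for all $m_0$, with equality for the N-wave. This bound on the density forces each mass level to lie at least as far to the right as in the N-wave. It also shows that the centre of mass, whose speed is $\int u\de m$, moves no faster than that of the N-wave. The two conclusions are compatible only if $u=N$.

\section{A one-sided estimate for general kernels}\label{sect:oleinik}

In this section and the next we assume \eqref{kernel1}--\eqref{kernel2}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $K$. If $u_t$ is a solution, so is $Mu_{Mt}$ for any $M>0$; we therefore take $M=1$ in the rest of the paper. We often omit the time variable.

Let $\psi(y):=\min\{|y|,|y|^{-3}\}$ for $y<0$ and $\psi(y):=0$ for $y\geq0$. Let $\vartheta(y):=\psi(-y-3)$, so that $\vartheta$ vanishes on $(-\infty,-3]$, equals $y+3$ on $[-3,-2]$, and equals $(y+3)^{-3}$ on $[-2,\infty)$. We measure the mass to the left and to the right of $x$ by
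\[
L(x):=\int\psi(y-x)\de u(y)\,,\qquad S(x):=\int\vartheta(y-x)\de u(y)\,,
\]
and we also set
\[
w(x):=\int e^{-\alpha|y-x|}\de u(y)\,,\qquad w_-(x):=\int_{(-\infty,x)}e^{-\alpha|y-x|}\de u(y)\,.
\]
A comparison of the weights shows that $w\leq C(L+S)$ and that, for $d\geq3$,
\begin{equation}\label{shift}
\begin{gathered}
L(x-d)\leq Cd^3L(x)\,,\qquad S(x)\leq Cd^3S(x-d)\,,\\
w(x-d)\leq Cd^3L(x)+Ce^{-\alpha d}S(x)\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:basic}
There is $\ell_0>0$, depending only on $K$, such that for all $t$ and $x$
\begin{gather}
J(x)\geq c\,u\bigl([x-\ell_0,x)\bigr)^2,\qquad\int_{x-1}^xJ(y)\de y\leq Cw_-(x)w(x)\,,\label{fluxbounds}\\
\partial_tL\geq-CwL\,,\qquad\partial_tS\leq CL^2-cS^2\,.\label{LS}
\end{gather}
\end{lemma}

\begin{proof}
We may take $x=0$. Choose $\ell_0\in(0,\ln2)$ such that $a\geq c$ on $[-\ell_0,\ell_0]$. If $y,z\in[-\ell_0,0)$, then $y<0\leq y\oplus z$, and the lower bound for $J$ follows.

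Only pairs with $y<0$ and $y\oplus z>-1$ contribute to $\int_{-1}^0J$. For these $\max\{y,z\}>-2$, so by \eqref{abar} one of the following holds:
\begin{enumerate}
\item[(a)] $z\geq-2$, and $a(y-z)\leq Ce^{-\alpha|y|}e^{-\alpha|z|}$;
\item[(b)] $z<-2<y<0$, and $a(y-z)h(y-z)\leq Ce^{-\alpha|z|}$.
\end{enumerate}
The length of $(y,y\oplus z]\cap[-1,0]$ is at most $\min\{1,h(y-z)\}$, and we obtain the second bound in \eqref{fluxbounds}.

The same pairs are the only ones for which $\psi(y\oplus z)<\psi(y)$ is possible. The quantity $a(y-z)[\psi(y)-\psi(y\oplus z)]$ is at most $C\psi(y)e^{-\alpha|z|}$ in case (a), and at most $Ce^{-\alpha|z|}\leq C\psi(z)e^{-\alpha|y|}$ in case (b). This proves the inequality for $L$.

Finally,
\[
\partial_tS=\int_{-3}^{-2}J\de y-3\int_{-2}^\infty(y+3)^{-4}J\de y\,.
\]
The first integral is at most $Cw_-(-2)w(-2)\leq CL(L+S)$. By \eqref{fluxbounds} and the Cauchy--Schwarz inequality, the second is at least
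\[
c\Bigl(\int_{-2}^\infty(y+3)^{-3}u\bigl([y-\ell_0,y)\bigr)\de y\Bigr)^2\geq c\Bigl(\int_{[-2,\infty)}\vartheta\de u\Bigr)^2\geq c\,(S-27L)_+^2\,.
\]
Young's inequality concludes the proof.
\end{proof}

We record the integrated versions of \eqref{LS}. For $t_0<t_1$,
\begin{gather}
L(t_0,x)\leq L(t_1,x)\exp\Bigl(C\int_{t_0}^{t_1}w(t,x)\de t\Bigr)\,,\label{survival}\\
S(t_1,x)\leq C_0\Bigl(\sup_{[t_0,t_1]}L(\cdot,x)+\frac1{t_1-t_0}\Bigr)\,,\label{riccati}
\end{gather}
where $C_0$ depends only on $K$. Estimate \eqref{riccati} involves the past of $L$. The point of the next result is that its present value suffices.

\begin{proposition}\label{prop:oleinik}
For all $t>0$ and $x\in\R$ one has
\[
S(t,x)+w(t,x)\leq C\Bigl(L(t,x)+\frac1t\Bigr)\,.
\]
\end{proposition}

\begin{proof}
It is enough to bound $S$. Fix $T>0$ and let
\[
R:=\sup_{0<t\leq T,\ x\in\R}\ \frac{S(t,x)}{L(t,x)+1/t}\,,
\]
which is at most $T$. We have to bound $R$ in terms of $K$ alone, so we may assume that it exceeds any given constant depending on $K$. Choose $(t_1,x)$ with $t_1\leq T$ and $S(t_1,x)>\frac12Rp$, where $p:=L(t_1,x)+1/t_1$, and set
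\[
\Lambda:=\sqrt R\,p\,,\qquad\tau:=\frac{4C_0}{Rp}\,,\qquad d:=\frac{\ln R}{\alpha}\,.
\]
For large $R$ we have $d\geq3$ and $\tau\leq t_1/2$, so that $1/t\leq2p$ on $[t_1-\tau,t_1]$.

\step{Step 1: $L(\cdot,x)$ was much larger shortly before $t_1$.}
If $L(\cdot,x)\leq\Lambda$ on $[t_1-\tau,t_1]$, then \eqref{riccati} gives $S(t_1,x)\leq C_0\sqrt R\,p+\frac14Rp$, which is false for large $R$. Hence there is $t_0\in[t_1-\tau,t_1)$ such that
\[
L(t_0,x)=\Lambda\qquad\text{and}\qquad L(t,x)\leq\Lambda\quad\text{for }t\in[t_0,t_1].
\]

\step{Step 2: a bound for $S(\cdot,x)$ obtained at the point $x-d$.}
Let $t\in[t_0,t_1]$. By the definition of $R$ we have $S(t,x)\leq3R\Lambda$. As $e^{-\alpha d}=1/R$, \eqref{shift} yields $w(t,x-d)\leq Cd^3\Lambda$, and so
\[
\int_{t_0}^{t_1}w(t,x-d)\de t\leq Cd^3R^{-1/2}\leq1\,.
\]
By \eqref{survival} and \eqref{shift} it follows that $L(t,x-d)\leq CL(t_1,x-d)\leq Cd^3p$. We now use the definition of $R$ at $(t,x-d)$ and obtain
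\[
S(t,x)\leq Cd^3S(t,x-d)\leq Cd^6Rp\leq\frac{Cd^6}\tau\,.
\]

\step{Step 3: conclusion.}
By \eqref{riccati} we also have $S(t,x)\leq C_0(\Lambda+\frac1{t-t_0})$ on $(t_0,t_1]$. Therefore
\[
\int_{t_0}^{t_1}w(t,x)\de t\leq C\Lambda\tau+C\int_0^\tau\min\Bigl\{\frac{d^6}\tau,\frac1s\Bigr\}\de s\leq C\ln d\,.
\]
Then \eqref{survival} gives $\sqrt R\,p=L(t_0,x)\leq d^{C}p$. Thus $\sqrt R\leq(\alpha^{-1}\ln R)^C$, which bounds $R$ by a constant depending only on $K$.
\end{proof}

\section{The rate of spreading via barriers}\label{sect:barrier}

We now prove Theorem~\ref{thm:general}. For the upper bound we replace $F$ by the continuous function
\[
G(t,x):=\int_{x-1}^xF(t,y)\de y=\int\chi(y-x)\de u_t(y)\,,\qquad\chi(y):=\min\{(y+1)_+,1\}\,.
\]
It satisfies $F(t,x)\leq G(t,x)\leq F(t,x-1)$ and is of class $C^1$ in $t$, with $\partial_tG=\int_{x-1}^xJ\geq0$. The barriers are built from
\[
\Psi(y):=\frac1\beta\ln(1+e^{-\beta y})\,,\qquad\beta:=\frac\alpha2\,,
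\]
for which $y_-\leq\Psi(y)\leq y_-+\beta^{-1}e^{-\beta|y|}$.

\begin{lemma}\label{lem:barrier}
There is $A_+>0$, depending only on $K$, such that for all $T>0$, $p\in(0,1]$ and $x\geq x_0$
\[
G(T,x)\leq G(0,x_0)+p\,\Psi\bigl(x-x_*(T)\bigr)\,,
\]
where
\[
x_*(t):=x_0+p^{-1/3}+\frac{G(T,x_0)}p+A_+\bigl(pt+\ln(1+t)\bigr)\,.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\bar G(t,x):=\delta+G(0,x_0)+p\Psi(x-x_*(t))$. We claim that $G<\bar G$ on $[0,T]\times[x_0,\infty)$. This is true for $t=0$, and for large $x$, where $G(t,x)\leq G(T,x)<\delta$. It is also true for $x\leq x_0+p^{-1/3}$, where $\bar G>G(T,x_0)$. If the claim fails, there is therefore a first time $t>0$ and a point $x$ with $G(t,x)=\bar G(t,x)$, and $d:=x-x_0>p^{-1/3}$. At this point
\begin{equation}\label{touch}
\partial_tG\geq\partial_t\bar G=A_+\,p\,\varpi\Bigl(p+\frac1{1+t}\Bigr)\,,\qquad\varpi:=\bigl|\Psi'(x-x_*(t))\bigr|\geq\frac12e^{-\beta d}\,.
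\end{equation}
Since $G(t,\cdot)\leq\bar G(t,\cdot)$ on $[x_0,x]$ and $|\Psi'(y)|=(1+e^{\beta y})^{-1}$, we have for $0<\ell\leq d$
\[
\int\bigl[\chi(y-x+\ell)-\chi(y-x)\bigr]\de u_t(y)\leq p\,\ell\min\{1,e^{\beta\ell}\varpi\}\,.
\]
Dividing by $\ell$ and letting $\ell\to0$ gives $u_t([x-1,x))\leq p\varpi$. For $\ell\geq1$ the integrand equals one on $[x-\ell,x-1]$. Hence
\[
u_t\bigl([x-\ell,x)\bigr)\leq2p\,\ell\min\{1,e^{\beta\ell}\varpi\}\qquad\text{for }1\leq\ell\leq d\,.
\]
The mass to the left of $x_0$ is at most one. Summing over unit intervals we obtain
\[
L(t,x)\leq Cp+d^{-3}\leq Cp\,,\qquad w_-(t,x)\leq Cp\varpi+e^{-2\beta d}\leq Cp\varpi\,,
\]
where we used $e^{-\beta d}\leq Cd^{-3}\leq Cp$ and the lower bound for $\varpi$. Proposition~\ref{prop:oleinik} and the trivial bound $w\leq1$ give $w(t,x)\leq C(p+\frac1{1+t})$. By \eqref{fluxbounds}, $\partial_tG\leq Cp\varpi(p+\frac1{1+t})$, which contradicts \eqref{touch} if $A_+>C$. It remains to let $\delta\to0$.
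\end{proof}

The mean size could in principle be dominated by a small amount of mass running ahead of the bulk. The next lemma rules this out.

\begin{lemma}\label{lem:mean}
Assume $\bar\xi(0)<\infty$ and let $\lambda>0$.
\begin{enumerate}
\item[(i)] If $\liminf_{t\to\infty}F(t,\lambda\sqrt t)>0$, then $\liminf_{t\to\infty}t^{-1/2}\ln\bar\xi(t)\geq\lambda$.
\item[(ii)] If $\lim_{t\to\infty}F(t,\lambda\sqrt t)=0$, then $\limsup_{t\to\infty}t^{-1/2}\ln\bar\xi(t)\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\bar\xi(t)\geq e^xF(t,x)$. In the proof of (ii), constants may depend on the solution, on $\lambda$ and on a fixed $\lambda'>\lambda$. Choose $\delta>0$ with $\lambda+A_+\delta<\lambda'$, and apply Lemma~\ref{lem:barrier} with $x_0=\lambda\sqrt T+1$ and $p=\delta/\sqrt T$. By assumption $G(T,x_0)\to0$, so $x_*(T)=(\lambda+A_+\delta+o(1))\sqrt T$. Moreover $G(0,x_0)\leq\bar\xi(0)e^{-\lambda\sqrt T}$. Hence
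\[
F(T,\lambda'\sqrt T)\leq Ce^{-c\sqrt T}\qquad\text{for all }T>0.
\]

Next, $K(\xi,\eta)\leq K_0(\xi^\alpha\eta^{1-\alpha}+\xi^{1-\alpha}\eta^\alpha)\leq K_0(\xi+\eta)$. For $\varphi(y)=\min\{e^y,n\}$ the integrand in \eqref{weak} is thus at most $K_0(\varphi(y)+\varphi(z))$. Letting $n\to\infty$, we see first that $\bar\xi$ is locally bounded, and then that $\bar\xi'=\iint K(e^y,e^z)\de u\de u$. By H\"older's inequality,
\[
\bar\xi'\leq2K_0\,\bar\xi^{1-\alpha}\int e^{\alpha y}\de u\leq2K_0\,\bar\xi^{1-\alpha}\Bigl(e^{\alpha\lambda'\sqrt t}+F(t,\lambda'\sqrt t)^{1-\alpha}\,\bar\xi^\alpha\Bigr)\,.
\]
This is a linear inequality for $\bar\xi^\alpha$ whose coefficient is integrable on $(0,\infty)$. Therefore $\bar\xi(t)^\alpha\leq C(1+t)e^{\alpha\lambda'\sqrt t}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:barrier} with $x_0=T^{1/4}$, $x=\lambda\sqrt T$ and $p=\lambda/(2A_+\sqrt T)$. As $T\to\infty$ we have $G(0,x_0)\to0$ and $p(x_*(T)-x)\leq1-\frac{\lambda^2}{4A_+}+o(1)$. This is the upper bound in \eqref{sandwich}.

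For the lower bound consider the $C^1$ function $H(t,\cdot):=\frac12e^{-|\cdot|}*F(t,\cdot)$. By \eqref{fluxbounds} and Jensen's inequality,
\[
\partial_tH(t,x)=\frac12\int e^{-|x-y|}J(y)\de y\geq c\Bigl(\int e^{-|x-y|}u\bigl([y-\ell_0,y)\bigr)\de y\Bigr)^2\geq A_-(\partial_xH)^2
\]
for some $A_->0$. Along a line of speed $b$, the derivative of $H$ is then at least $-b^2/(4A_-)$. Using the line from $(0,-T^{1/4})$ to $(T,\lambda\sqrt T+T^{1/4})$ we find
\[
F(T,\lambda\sqrt T)\geq H(T,\lambda\sqrt T+T^{1/4})-o(1)\geq1-\frac{\lambda^2}{4A_-}-o(1)\,.
\]
This proves \eqref{sandwich}, and \eqref{growth} follows from Lemma~\ref{lem:mean}.
\end{proof}

\section{Convergence to the N-wave}\label{sect:nwave}

We turn to Theorem~\ref{thm:nwave} and assume \eqref{kernel1} and \eqref{kernel3} with $\e$ small; these imply \eqref{kernel2}. Constants now depend only on $\alpha$, and $C_\delta$ also on a parameter $\delta$. Since $\int e^{s/2}h(s)\de s=2\pi$, we have $|A-2\pi|\leq C\e$. After a change of the unit of time we may replace $K$ by $K/A$. Then $A=M=1$ and $0\leq a=a_0+a_1$, where
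\begin{equation}\label{split}
a_0(s)=\frac{e^{s/2}}{2\pi}\,,\qquad|a_1|+|a_1'|+|a_1''|\leq C\e\bar a\,,\qquad\int a_0h=1\,,\qquad\int a_1h=0\,.
\end{equation}
We use the notation
\[
(\phi\star u)(x):=\int\phi(y-x)\de u(y)\,,\quad\hat\phi(k):=\int\phi(y)e^{iky}\de y\,,\quad\phi_{[r]}:=\phi(\cdot+r)\,,\quad\Delta_r\phi:=\phi_{[r]}-\phi\,,
\]
where in the first formula $u$ may be a measure or a function.

\subsection{A regularized density}
Let
\begin{equation}\label{kappa}
\kappa(y):=\frac{1-e^{-\xi}}{2\sqrt{\pi\xi}}\quad\text{with }\xi=e^{y+y_0}\,,\qquad\text{so that}\qquad\hat\kappa(k)=e^{-iky_0}\frac{\Gamma(\frac12+ik)}{\sqrt\pi\,(1-2ik)}\,.
\end{equation}
This is a probability density, and we fix $y_0$ so that its mean is zero. It is comparable to $e^{-|y|/2}$ and satisfies $\kappa\leq1$, $|\kappa'|\leq\kappa/2$ and $|\kappa''|+|\kappa'''|\leq C\kappa$. Define
\[
v:=\kappa\star u\,,\qquad q:=v^2\,,\qquad j:=\kappa\star J\,,\qquad\zeta(x):=F(x)-\int_x^\infty v(y)\de y\,.
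\]
Then $\zeta=\omega\star u$ with $\omega(y)=\mathbf 1_{[0,\infty)}(y)-\int_{-\infty}^y\kappa$, and we have $|\omega|\leq C\kappa$ and $\int\omega=0$. The function $\zeta$ is left-continuous and of bounded variation, and
\begin{equation}\label{vzeta}
0<v\leq1\,,\qquad|\partial_xv|\leq\frac v2\,,\qquad|\zeta|\leq Cv\,,\qquad u=v-\partial_x\zeta\,.
\end{equation}
By \eqref{weak}, $v$ is of class $C^1$, $\zeta$ is Lipschitz in time with values in $L^1(\R)$, and
\begin{equation}\label{evol}
\partial_tv=-\partial_xj\,,\qquad\partial_t\zeta=J-j\,.
\end{equation}
We write $J=J_0+J_1$ and $j=j_0+j_1$ for the contributions of $a_0$ and $a_1$. The reason for the choice \eqref{kappa} is that $j_0$ is a linear and dissipative function of $q$.

\begin{lemma}\label{lem:identity}
One has $j_0=P\star q$, where $P$ is a probability density, of class $C^1$ away from $0$, with
\begin{equation}\label{Pbounds}
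P(r)\leq C(1+|r|^{-1/2})e^{-|r|/2}\,,\qquad|P'(r)|\leq C(1+|r|^{-3/2})e^{-|r|/2}\qquad(r\neq0).
\end{equation}
Moreover, for every function $g$ with $g'\in L^2(\R)$,
\begin{equation}\label{coercive}
\int_{\R\setminus\{0\}}P'(r)\|\Delta_rg\|_{L^2}^2\de r\geq c\sup_{|r|\leq1}\|\Delta_rg\|_{L^2}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=e^{y+y_0}$, $\eta=e^{z+y_0}$, and let $\varphi(y):=1-(1-e^{-\xi})/\xi$. The symmetric part of $a_0(y-z)[\varphi(y\oplus z)-\varphi(y)]$ is
\[
\frac{(\xi+\eta)\varphi(y\oplus z)-\xi\varphi(y)-\eta\varphi(z)}{4\pi\sqrt{\xi\eta}}=\frac{(1-e^{-\xi})(1-e^{-\eta})}{4\pi\sqrt{\xi\eta}}=\kappa(y)\kappa(z)\,.
\]
By translation invariance, $\varphi'\star J_0=q$. An integration by parts shows that the Fourier transform of $\varphi'$ is $e^{-iky_0}\Gamma(1+ik)/(1-ik)$. Thus $\kappa=P*\varphi'$, and consequently $j_0=P\star q$, provided that
\[
\hat P(k)=\frac{1-ik}{1-2ik}\cdot\frac{\Gamma(\frac12+ik)}{\sqrt\pi\,\Gamma(1+ik)}\,.
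\]
The first factor is the transform of $\frac12\delta_0+\frac14e^{-r/2}\mathbf 1_{\{r>0\}}$. By the Beta integral, the second is the transform of $\frac1\pi(e^{-r}-1)^{-1/2}\mathbf 1_{\{r<0\}}$. We define $P$ as the convolution of these two probability measures, and \eqref{Pbounds} follows.

By Plancherel's theorem, \eqref{coercive} holds if
\begin{equation}\label{symbol}
\int P'(r)(1-\cos kr)\de r=-k\operatorname{Im}\hat P(k)\geq c\min\{1,k^2\}\qquad\text{for }k>0\,.
\end{equation}
The functional equation of $\Gamma$ gives
\[
\hat P(k)=\frac{2(1+k^2)}{\sqrt\pi\,(1+4k^2)}\cdot\frac{\Gamma(\frac32+ik)}{\Gamma(2+ik)}\,,
\]
and then the product formula for $\Gamma$ gives
\[
-\arg\hat P(k)=\sum_{n\geq0}\Bigl(\arctan\frac k{n+\frac32}-\arctan\frac k{n+2}\Bigr)\,.
\]
This is an alternating series with decreasing terms, so its sum lies between $\arctan\frac{2k}3-\arctan\frac k2$ and $\frac\pi2$. This proves \eqref{symbol} for $k$ in bounded sets. For large $k$ it follows from $\hat P(k)\sim(4\pi ik)^{-1/2}$.
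\end{proof}

From now on $\gamma:=\alpha/8$. We measure the local oscillation of $v$ by
\[
\osc v:=\int e^{-2\gamma|r|}|\Delta_rv|\de r\,.
\]
Because $u$ is nonnegative, $\zeta$ is small wherever $v$ is nearly constant.

\begin{lemma}\label{lem:small}
For every $\delta>0$ one has $|\zeta|\leq\delta v+C_\delta\osc v$ on $\R$.
\end{lemma}

\begin{proof}
We prove this for all finite nonnegative measures. If it were false, after translation and normalization there would be measures $u^n$ whose associated functions satisfy $v^n(0)=1$ and $|\zeta^n(0)|>\delta+n\osc v^n(0)$. As $|\zeta^n(0)|\leq C$, we get $\osc v^n(0)\to0$, and so
\[
\int e^{-2\gamma|y|}\de u^n(y)\leq C\int e^{-2\gamma|y|}v^n(y)\de y\leq C\,.
\]
A subsequence converges vaguely to a measure $u^\infty$. Since $2\gamma<\frac12$, we may pass to the limit and find $\kappa\star u^\infty\equiv1$. This identity determines $\int(1-\exp(-pe^y))e^{-y/2}\de u^\infty(y)$ for all $p>0$. Differentiating in $p$ and using the uniqueness of Laplace transforms, we see that it determines $u^\infty$, which is therefore the Lebesgue measure. The function $\omega$ has only one discontinuity and $|\omega|\leq C\kappa$, so $\zeta^n(0)\to\int\omega=0$. This is a contradiction.
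\end{proof}

\subsection{Weighted estimates for the flux}
In this subsection the time is fixed. Let $\Theta$ be a bounded positive $C^1$ function with
\begin{equation}\label{weight}
|\partial_x\Theta|\leq\sigma\Theta\,,
\end{equation}
where $0<\sigma\leq\gamma/2$. All constants are independent of $\Theta$ and $\sigma$. We set
\[
\|\phi\|^2:=\int\Theta\phi^2\de x\,,\qquad\cN:=\sup_{|r|\leq1}\|\Delta_rq\|\,,\qquad\cZ:=\|v\zeta\|\,.
\]
The quantities $\cN^2$ and $\cZ^2$ will be the entropy dissipation on large and on small scales. From $\|\phi_{[r]}\|\leq e^{\sigma|r|}\|\phi\|$ we get $\|\Delta_rq\|\leq Ce^{\gamma|r|}\cN$ for all $r$. Both $v|\Delta_rv|$ and $|\Delta_rv|^2$ are at most $|\Delta_rq|$, so that $v_{[s]}|\Delta_rv|\leq2|\Delta_rq|+|\Delta_sq|$. Together with $|\zeta|\leq Cv$, this yields
\begin{equation}\label{product}
\bigl\|v_{[s]}(v_{[r]}-v_{[r']})\bigr\|+\bigl\|\zeta_{[s]}(v_{[r]}-v_{[r']})\bigr\|\leq C\bigl(e^{\gamma|r|}+e^{\gamma|r'|}+e^{\gamma|s|}\bigr)\cN\,.
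\end{equation}

\begin{definition}
A \emph{form} is an expression
\[
\cA=\iint v_{[r]}v_{[s]}\de\nu_1(r,s)+\iint v_{[r]}\zeta_{[s]}\de\nu_2(r,s)+\iint\zeta_{[r]}\zeta_{[s]}\de\nu_3(r,s)\,,
\]
where the signed measures $\nu_i$ do not depend on $u$ and the \emph{size} $[\cA]:=\sum_i\iint e^{\gamma(|r|+|s|)}\de|\nu_i|$ is finite. Its \emph{mean} is $\bar\cA:=\nu_1(\R^2)$. The form is \emph{regular} if the marginal of $\nu_2$ in the variable $s$ is absolutely continuous.
\end{definition}

\begin{lemma}\label{lem:forms}
Let $\cA$ be a form and let $\delta\in(0,1]$.
\begin{enumerate}
\item[(i)] One has $\|\cA-\bar\cA q\|\leq C[\cA](\cN+\cZ)$ and $\|\zeta^2\|\leq\delta\cZ+C_\delta\cN$.
\item[(ii)] If $\cA$ is regular and $\bar\cA=0$, there are $\sigma_0>0$ and $C'$, depending on $\alpha$, $\delta$ and the measures $\nu_i$, such that $\|\cA\|\leq\delta\cZ+C'\cN$ whenever $\sigma\leq\sigma_0$.
\end{enumerate}
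\end{lemma}

\begin{proof}
By \eqref{product}, the norms of $v_{[r]}v_{[s]}-q$ and of $v_{[r]}\zeta_{[s]}-(v\zeta)_{[s]}$ are at most $Ce^{\gamma(|r|+|s|)}\cN$. By Lemma~\ref{lem:small} and again \eqref{product},
\[
\|\zeta_{[r]}\zeta_{[s]}\|\leq\delta\|v_{[r]}\zeta_{[s]}\|+C_\delta\|(\osc v)_{[r]}\zeta_{[s]}\|\leq e^{\gamma(|r|+|s|)}(\delta\cZ+C_\delta\cN)\,.
\]
For $r=s=0$ this is the bound for $\zeta^2$. Let $n$ be the marginal of $\nu_2$ in $s$. Integrating the three estimates we get
\begin{equation}\label{reduction}
\|\cA-\bar\cA q-n\star(v\zeta)\|\leq[\cA](\delta\cZ+C_\delta\cN)\,,\qquad n\star\phi:=\int\phi_{[s]}\de n(s)\,.
\end{equation}
As $\|n\star(v\zeta)\|\leq[\cA]\cZ$, part (i) follows.

In (ii) we have $n\in L^1$, so $\hat n$ vanishes at infinity. Since $\hat\kappa$ has no zeros, $|\hat n|\leq\delta+C'|\hat\kappa|$ for some $C'$. Let $\theta:=\sqrt\Theta$. From $|\theta/\theta_{[s]}-1|\leq\sigma|s|e^{\sigma|s|}$ we obtain
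\[
\|\theta\,(n\star\phi)-n\star(\theta\phi)\|_{L^2}\leq C[\cA]\sigma\|\phi\|\,,
\]
and similarly with $\kappa$ in place of $n$. Plancherel's theorem then gives, with a larger $C'$,
\[
\|n\star(v\zeta)\|\leq(\delta+C'\sigma)\cZ+C'\|\kappa\star(v\zeta)\|\,.
\]
Finally $\kappa\star\zeta=\omega\star v$ and $\int\omega=0$, so that
\[
\kappa\star(v\zeta)=\int\kappa(s)\,\zeta_{[s]}\,\Delta_sv\de s+\int\omega(s)\,v\,\Delta_sv\de s\,.
\]
By \eqref{product} this has norm at most $C\cN$. Since $\delta$ was arbitrary, (ii) follows from \eqref{reduction}.
\end{proof}

Before applying the lemma we have to split off the singular part of $J$. Put $x\ominus z:=\ln(e^x-e^z)$ if $z<x$, and $x\ominus z:=-\infty$ otherwise. For fixed $z$, the variable $y$ in \eqref{flux} ranges over $x\ominus z\leq y<x$. We insert $u=v-\partial_y\zeta$ and integrate by parts in $y$. This gives $J=J^\flat+J^\sharp$, where
\begin{align*}
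J^\flat(x)&:=\int\!\!\int_{x\ominus z}^x\bigl[a(y-z)v(y)+a'(y-z)\zeta(y)\bigr]\de y\de u(z)\,,\\
J^\sharp(x)&:=\int\bigl[a\bigl((x\ominus z)-z\bigr)\zeta(x\ominus z)-a(x-z)\zeta(x)\bigr]\de u(z)\,.
\end{align*}
The first term in the last bracket is zero for $z\geq x$. By \eqref{abar} and \eqref{split}, the integrands of $J$ and $J^\flat$ are absolutely integrable with respect to $\de x\de u(z)$, and hence so is that bracket.

\begin{lemma}\label{lem:repr}
The functions $j$ and $J^\flat$ are regular forms of mean one, and $\partial_xj$ and $\partial_xq$ are forms of mean zero. All four have size at most $C$. The contributions of $a_1$ to $j$ and to $J^\flat$ are regular forms of mean zero and size at most $C\e$.
\end{lemma}

\begin{proof}
We have $j(x)=\iint\Phi(y-x,z-x)\de u(y)\de u(z)$, where
\[
\Phi(y,z):=a(y-z)h(y-z)\int_0^1\kappa\bigl(y+\lambda h(y-z)\bigr)\de\lambda\,.
\]
Note that $|h'|,|h''|\leq\min\{1,h\}$, and that $|y|+|z|\leq2(|y'|+|y-z|+1)$ for $y'\in[y,y\oplus z]$. By \eqref{abar} and \eqref{split} we deduce
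\begin{equation}\label{Phi}
|\Phi|+|\nabla\Phi|+|\nabla^2\Phi|\leq Ce^{-2\gamma(|y|+|z|)}\,.
\end{equation}
Inserting $u=v-\partial\zeta$ in both variables and integrating by parts, we write $j$ as a form whose measures have the densities $\Phi(r,s)$, $\partial_2\Phi(r,s)+\partial_1\Phi(s,r)$ and $\partial_1\partial_2\Phi(r,s)$. Its mean is $\iint\Phi=\int ah$. For $\partial_xj$ one replaces $\kappa$ by $-\kappa'$, which has integral zero. The claim for $\partial_xq$ follows from $\partial_xq=-2v(\kappa'\star v+\kappa''\star\zeta)$.

In $J^\flat$ we substitute $y=x-r$ with $r>0$. The condition $y\geq x\ominus z$ becomes $y-z\leq s_r:=-\ln(e^r-1)$. Hence
\[
J^\flat(x)=\int_0^\infty\bigl(v\,I_r[a]+\zeta\,I_r[a']\bigr)(x-r)\de r\,,
\]
where, by another integration by parts,
\begin{align*}
I_r[\phi](y)&:=\int_{[y-s_r,\infty)}\phi(y-z)\de u(z)\\
&\phantom{:}=\phi(s_r)\zeta(y-s_r)+\int_{-\infty}^{s_r}\bigl[\phi(s)v(y-s)-\phi'(s)\zeta(y-s)\bigr]\de s\,.
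\end{align*}
This exhibits $J^\flat$ as a form of mean $\int_0^\infty\!\int_{-\infty}^{s_r}a(s)\de s\de r=\int ah$ and of size at most
\[
C\int_0^\infty e^{2\gamma r+\gamma|s_r|}\,\bar a(s_r)\de r\leq C\int_0^1r^{\alpha-\gamma-1}\de r+C\int_1^\infty e^{(3\gamma-\alpha)r}\de r\leq C\,.
\]
In the mixed terms, $\zeta$ is shifted by $-r$, by $-r-s$, or by $-r-s_r=\ln(1-e^{-r})$. The last map is a diffeomorphism onto its image, so the form is regular. The representations of $j$ and $J^\flat$ are linear in $a$, and the statement on $a_1$ follows from \eqref{split}.
\end{proof}

\subsection{The entropy inequality}
We now let $\Theta$ depend on time. We assume that it is positive and of class $C^1$, that $\Theta$ and $\partial_t\Theta$ are bounded, and that \eqref{weight} holds on the time interval under consideration. Let
\[
\cB^2:=\int\frac{(\partial_x\Theta)^2}{\Theta}\,v^4\de x\,.
\]

\begin{proposition}\label{prop:entropy}
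There are $\e,\sigma,\rho>0$, depending only on $\alpha$, such that $\Sigma:=v^3+\rho v\zeta^2$ satisfies, for almost every $t$,
\begin{equation}\label{entropy}
\ddt\int\Theta\Sigma\de x+c(\cN^2+\cZ^2)\leq\int\Bigl(\partial_t\Theta\,\Sigma+\frac32\,\partial_x\Theta\,v^4\Bigr)\de x+C\cB^2\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{vzeta} and \eqref{evol}, the integrals differentiated below are Lipschitz functions of time and the chain rule applies.

\step{Step 1: the cubic term.}
By Lemma~\ref{lem:identity}, $\partial_xj_0=-\int P'(r)\Delta_rq\de r$. Since $2q\Delta_rq=\Delta_r(q^2)-(\Delta_rq)^2$, we have
\[
2q\,\partial_xj_0=\partial_x(P\star q^2)+\int P'(r)(\Delta_rq)^2\de r\,,
\]
and therefore
\begin{equation}\label{cubic1}
\ddt\int\Theta v^3=\int\partial_t\Theta\,v^3+\frac32\int\partial_x\Theta\,(P\star q^2)-\frac32\int P'(r)\|\Delta_rq\|^2\de r+3\int\partial_x(\Theta q)\,j_1\,.
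\end{equation}
To use \eqref{coercive} in the presence of the weight, let $\theta:=\sqrt\Theta$ and let $g$ be a primitive of $\theta\,\partial_xq$. Then
\[
\Delta_rg-\theta\Delta_rq=\int_0^r(\partial_x\theta)_{[s]}\,(\Delta_rq-\Delta_sq)\de s\,,
\]
and the $L^2$ norm of this function is at most $C\sigma|r|e^{2\gamma|r|}\cN$. Hence
\[
\bigl|\,\|\Delta_rg\|_{L^2}^2-\|\Delta_rq\|^2\bigr|\leq C\sigma|r|e^{5\gamma|r|}\cN^2\,.
\]
As $5\gamma<\frac12$, the right-hand side is integrable against $|P'|$. So \eqref{coercive} gives
\[
\int P'(r)\|\Delta_rq\|^2\de r\geq(c-C\sigma)\cN^2\,.
\]
Using $\Delta_r(q^2)=2q\Delta_rq+(\Delta_rq)^2$ once more, we find
\[
\Bigl|\int\partial_x\Theta\,(P\star q^2-q^2)\Bigr|\leq C\cB\cN+C\sigma\cN^2\,.
\]
By Lemmas~\ref{lem:forms}(i) and~\ref{lem:repr}, the last term in \eqref{cubic1} is at most
\[
3\bigl(\cB+\|\partial_xq\|\bigr)\|j_1\|\leq C\e(\cB+\cN+\cZ)(\cN+\cZ)\,.
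\]
Thus there is $c_1>0$ such that, for all sufficiently small $\sigma$,
\begin{equation}\label{cubic2}
\ddt\int\Theta v^3\leq\int\Bigl(\partial_t\Theta\,v^3+\frac32\partial_x\Theta\,v^4\Bigr)-c_1\cN^2+C\e(\cN^2+\cZ^2)+C\cB^2\,.
\end{equation}

\step{Step 2: the singular part of the flux damps $\zeta$.}
For $n\in\mathbb N$ let $\phi:=\Theta v\,\mathbf 1_{(-\infty,n)}$; the cut-off makes the integrals below finite. By \eqref{vzeta} and \eqref{weight}, $e^{-x}\phi(x)$ is nonincreasing. Fix $z$ and substitute $x=y\oplus z$, for which $\de x=e^{y-x}\de y$. We obtain
\[
\int_z^\infty\phi(x)\,a\bigl((x\ominus z)-z\bigr)\zeta(x\ominus z)^2\de x\leq\int\phi(y)\,a(y-z)\zeta(y)^2\de y\,.
\]
We combine this with $2\zeta(x)\zeta(x\ominus z)\leq\zeta(x)^2+\zeta(x\ominus z)^2$ and $a\geq0$, integrate in $z$, and let $n\to\infty$. The result is
\[
\int\Theta v\zeta J^\sharp\de x\leq-\frac12\int\Theta v\zeta^2\Bigl(\int\!\!\int_{x\ominus z}^xa'(y-z)\de y\de u(z)\Bigr)\de x\,.
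\]
With $s=x-z$ we have
\[
\int_{x\ominus z}^xa_0'(y-z)\de y=\frac{e^{s/2}-(e^s-1)_+^{1/2}}{2\pi}\geq\frac{e^{-|s|/2}}{4\pi}\,,\qquad\int_{x\ominus z}^x|a_1'(y-z)|\de y\leq C\e\,e^{-\alpha|s|}\,.
\]
The double integral in parentheses is therefore at least
\[
cv-C\e w\geq cv-C\e\int e^{-\alpha|r|}v_{[r]}\de r\,.
\]
By \eqref{product}, $\|v_{[r]}\zeta\|\leq\cZ+Ce^{\gamma|r|}\cN$. Hence, for some $c_2>0$,
\begin{equation}\label{damping}
\int\Theta v\zeta J^\sharp\de x\leq-c_2\cZ^2+C\e\cZ(\cN+\cZ)\,.
\end{equation}

\step{Step 3: the correction term.}
By \eqref{evol},
\[
\ddt\int\Theta v\zeta^2\leq\int\partial_t\Theta\,v\zeta^2+\|\partial_xj\|\,\|\zeta^2\|+2\cZ\,\|J^\flat-j\|+2\int\Theta v\zeta J^\sharp\,.
\]
Let $\delta\in(0,1]$. By Lemmas~\ref{lem:forms}(i) and~\ref{lem:repr},
\[
\|\partial_xj\|\,\|\zeta^2\|\leq C(\cN+\cZ)(\delta\cZ+C_\delta\cN)\,.
\]
The contribution of $a_0$ to $J^\flat-j$ is a fixed regular form of mean zero, to which we apply Lemma~\ref{lem:forms}(ii). To the contribution of $a_1$ we apply part (i). For $\sigma$ small, depending on $\delta$, this gives
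\[
\|J^\flat-j\|\leq(\delta+C\e)\cZ+C_\delta\cN\,.
\]
We fix $\delta$ small compared with $c_2$, and then $\sigma$. By \eqref{damping} and Young's inequality there is $C_2$ such that, for all sufficiently small $\e$,
\begin{equation}\label{correction}
\ddt\int\Theta v\zeta^2\leq\int\partial_t\Theta\,v\zeta^2-c_2\cZ^2+C_2\cN^2\,.
\end{equation}
Finally we multiply \eqref{correction} by $\rho:=c_1/(2C_2)$ and add it to \eqref{cubic2}. If $\e$ is small compared with $c_1$ and $\rho c_2$, we obtain \eqref{entropy}.
\end{proof}

\subsection{Identification of the limit}
The constants $\e$, $\sigma$, $\rho$ are now fixed, and we carry out the argument sketched in Section~\ref{sect:heur}. The mass coordinate
\[
m(t,x):=\int_{-\infty}^xv(t,y)\de y\in(0,1)
\]
satisfies $\partial_xm=v$ and $\partial_tm=-j\leq0$. We take $\Theta(t,x)=W(t,m(t,x))$, where $W$ is smooth and positive for $m\in[0,1]$ and $|\partial_mW|\,v\leq\sigma W$. The integrand on the right-hand side of \eqref{entropy} becomes
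\[
\partial_tW\,\Sigma+\frac12\partial_mW\,v^5-\partial_mW\bigl[(j-q)\Sigma+\rho v^3\zeta^2\bigr]\,.
\]
The bracket is bounded by $Cv^3(|j-q|+v|\zeta|)$, and $\|j-q\|\leq C(\cN+\cZ)$ by Lemmas~\ref{lem:forms} and~\ref{lem:repr}. The integral of the last term is thus at most $C\cB(\cN+\cZ)$, and we arrive at
\begin{equation}\label{lagrange}
\ddt\int W\Sigma\de x+c(\cN^2+\cZ^2)\leq\int\Bigl(\partial_tW\,\Sigma+\frac12\partial_mW\,v^5+C\frac{(\partial_mW)^2}W\,v^6\Bigr)\de x\,.
\end{equation}

\begin{lemma}\label{lem:decay}
For all $t>0$,
\[
\|v(t)\|_{L^\infty}^3+\int v(t)^3\de x+\int_t^\infty\!\!\int\bigl(v^5+|j-q|^2\bigr)\de x\de t'\leq\frac Ct\,.
\]
\end{lemma}

\begin{proof}
The function $E(t):=\int\Sigma\de x$ is comparable to $\int v^3\de x$. Taking $W=1$ in \eqref{lagrange}, we see that $E$ is nonincreasing and that $\int_t^\infty\!\int|j-q|^2\leq CE(t)$. Taking $W=2-\sigma'm$ with a small constant $\sigma'>0$, and recalling that $v\leq1$, we get $\int_t^\infty\!\int v^5\leq CE(t)$.

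Since $\int v=1$, the Cauchy--Schwarz inequality gives $E^2\leq C\int v^5$. Hence $I(t):=\int_t^\infty E^2$ satisfies $I\leq CE$, that is, $I'\leq-cI^2$. It follows that $tE(2t)^2\leq I(t)\leq C/t$, and so $E(t)\leq C/t$. Finally, $\|v\|_{L^\infty}^3\leq C\int v^3$ because $|\partial_xv|\leq v/2$.
\end{proof}

Let $X(t,\cdot):(0,1)\to\R$ be the inverse of $m(t,\cdot)$; it is nondecreasing in $t$. Set
\[
Y(t,m):=t\,v\bigl(t,X(t,m)\bigr)^2\,,\qquad\text{so that}\qquad\partial_mX=\sqrt t\;Y^{-1/2}\,.
\]
The N-wave corresponds to $X=2\sqrt{mt}$ and $Y=m$.

\begin{lemma}\label{lem:sharp}
For every bounded nonincreasing function $\phi\geq0$ on $(0,1)$,
\begin{equation}\label{sharp}
\limsup_{t\to\infty}\int_0^1\phi(m)\bigl(Y(t,m)-m\bigr)\de m\leq0\,.
\end{equation}
Moreover,
\begin{equation}\label{centre}
\limsup_{t\to\infty}\frac1{\sqrt t}\int_0^1\bigl(X(t,m)-X(0,m)\bigr)\de m\leq\frac43\,.
\end{equation}
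\end{lemma}

\begin{proof}
We have $\int_0^1Y\de m=t\int v^3\de x\leq C$. By the layer-cake formula and Fatou's lemma, it suffices to prove \eqref{sharp} for $\phi=\mathbf 1_{(0,m_0)}$ with $m_0\in(0,1]$. Fix $\delta\in(0,1)$ and a smooth nonincreasing function $\Omega$, equal to $1+\delta^2$ on $(-\infty,-\delta]$ and to $\delta^2$ on $[0,\infty)$. For $t\in[\delta T,T]$ let
\[
W(t,m):=\Omega\bigl(m-b(t-\delta T)\bigr)\,,\qquad b:=\frac{m_0+\delta}{(1-\delta)T}\,.
\]
This weight is admissible for large $T$, because $\|v(t)\|_{L^\infty}\to0$. We have $W(\delta T,\cdot)=\delta^2$ on $(0,1)$ and $W(T,\cdot)\geq1$ on $(0,m_0)$. The main part of the right-hand side of \eqref{lagrange} is
\[
\int|\Omega'|\Bigl(bv^2-\frac12v^4\Bigr)v\de x\leq\frac{b^2}2\int_0^1|\Omega'|\de m\leq\frac{b^2}2\,.
\]
Since $|\zeta|\leq Cv$, the remaining part is at most
\[
C_\delta\int\bigl(b\,v^2|\zeta|+v^6\bigr)\de x\leq c\cZ^2+C_\delta\int\bigl(b^2v^2+v^6\bigr)\de x\,,
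\]
with $c$ as in \eqref{lagrange}. By Lemma~\ref{lem:decay} and $\int v^2\leq(\int v^3)^{1/2}$, the integral of the last term over $[\delta T,T]$ is at most $C_\delta T^{-4/3}$. We integrate \eqref{lagrange} over $[\delta T,T]$ and multiply by $T$. As $T\delta^2\int\Sigma(\delta T)\de x\leq C\delta$, we obtain
\[
\int_0^{m_0}Y(T,m)\de m\leq C\delta+\frac{(m_0+\delta)^2}{2(1-\delta)}+C_\delta T^{-1/3}\,.
\]
Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{sharp}.

The integral in \eqref{centre} is the area between the graphs of $m(0,\cdot)$ and $m(t,\cdot)$, which is $\int_0^t\!\int j$. By \eqref{Phi} we have $|j-q|^{1/2}\leq Ce^{-2\gamma|\cdot|}\star u$, and so $\int|j-q|^{1/2}\de x\leq C$. H\"older's inequality gives $\|j-q\|_{L^1}\leq C\|j-q\|_{L^2}^{2/3}$, and then Lemma~\ref{lem:decay} gives $\int_t^{2t}\|j-q\|_{L^1}\leq Ct^{1/3}$. Summing over dyadic intervals,
\[
\int_0^t\!\!\int j\de x\de t'\leq\int_0^t\!\!\int v^2\de x\de t'+Ct^{1/3}=\int_0^t\frac1{\sqrt{t'}}\int_0^1\sqrt{Y(t',m)}\de m\de t'+Ct^{1/3}\,.
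\]
For every $\delta>0$ we have $\sqrt Y\leq\sqrt{m+\delta}+\frac{Y-m}{2\sqrt{m+\delta}}$. Thus \eqref{sharp} implies $\limsup\int_0^1\sqrt Y\de m\leq\frac23$, and \eqref{centre} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nwave}]
By convexity,
\[
D:=Y^{-1/2}-m^{-1/2}+\tfrac12m^{-3/2}(Y-m)\geq0\,.
\]
Let $0<\delta<m_0<1$. Applying \eqref{sharp} with $\phi=\max\{m,\delta\}^{-3/2}\mathbf 1_{(0,m_0)}$ and using $Y\geq0$ on $(0,\delta)$, we get
\[
\limsup_{t\to\infty}\int_\delta^{m_0}m^{-3/2}(Y-m)\de m\leq\frac{\sqrt\delta}2\,.
\]
Since $X(t,\delta)\geq X(0,\delta)$ and $\partial_mX=\sqrt t\,Y^{-1/2}$, it follows that, as $t\to\infty$,
\begin{equation}\label{rigid}
\frac{X(t,m_0)}{\sqrt t}\geq2\sqrt{m_0}-3\sqrt\delta+\int_\delta^{m_0}D\de m-o(1)\,.
\end{equation}
Hence the nonnegative functions $(X(t,m)-X(0,m))/\sqrt t$ have lower limit at least $2\sqrt m$. But $\int_0^12\sqrt m\de m=\frac43$, so by \eqref{centre} they converge to $2\sqrt m$ in $L^1(0,1)$. As $X$ is monotone in $m$, we conclude that $X(t,m)/\sqrt t\to2\sqrt m$ for every $m\in(0,1)$.

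Returning to \eqref{rigid}, we find $\limsup\int_\delta^{m_0}D\de m\leq3\sqrt\delta$ for all $\delta$ and $m_0$. Thus $D\to0$ in $L^1_{\rm loc}(0,1)$, and by strict convexity $Y(t,m)\to m$ in measure. Therefore $N(t,X)/v(t,X)\to1$ in measure on $(0,1)$. Both $v$ and $N$ have unit mass, so
\[
\int|v-N|\de x=2\int(v-N)_+\de x=2\int_0^1\Bigl(1-\frac{N(t,X)}{v(t,X)}\Bigr)_+\de m\to0\,.
\]

It remains to pass from $v$ to $u$. For each $r$ we have $\|\Delta_rN(t)\|_{L^1}\to0$, and hence $\|\Delta_rv(t)\|_{L^1}\to0$. By dominated convergence $\|\osc v(t)\|_{L^1}\to0$, and Lemma~\ref{lem:small} yields $\|\zeta(t)\|_{L^1}\to0$. Now \eqref{convergence} follows from the identity
\[
u_t\bigl([x,x+\ell)\bigr)=\int_x^{x+\ell}v(t,y)\de y+\zeta(t,x)-\zeta(t,x+\ell)\,.
\]
In particular $F(t,\lambda\sqrt t)\to(1-\lambda^2/4)_+$ for all $\lambda>0$. If $\bar\xi(0)<\infty$, Lemma~\ref{lem:mean} then gives $\ln\bar\xi(t)\sim2\sqrt t$. Undoing the normalization $A=M=1$ completes the proof.
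\end{proof}

\end{document}
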